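\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=160mm,height=230mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\o{^{\sf o}}
\def\ssi{_{\sf ssi}}
\def\Sh{{\sf Sh}}
\def\Rel{{\sf Rel}}
\def\Matr{{\sf Matr}}
\def\SymDist{{\sf SymDist}}
\def\SymMap{{\sf SymMap}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\S{\mathcal{S}}
\def\T{\mathcal{T}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\def\bbA{\mathbb{A}}
\def\bbB{\mathbb{B}}
\def\gen#1{\langle #1\rangle}

\title{Giraud quantaloids for toposes of enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

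\begin{document}
\maketitle

\begin{quote}{\small
{\bf Abstract.} Let $\Q$ be any small involutive quantaloid. We prove that the category $\Sh(\Q)$ of $\Q$-sheaves is a topos if and only if $\Q$ satisfies four independent axioms; we then call $\Q$ a Giraud quantaloid. This replaces the sufficient condition of Heymans and Stubbe, that $\Q$ be a Grothendieck quantaloid, by a necessary and sufficient one. We also determine when the two conditions agree: a Grothendieck topos $\T$ is localic if and only if every $\Q$ with $\Sh(\Q)\simeq\T$ is a Grothendieck quantaloid. Each of the three properties that characterise Grothendieck quantaloids can fail while the other two hold and $\Sh(\Q)$ is a topos. In particular, there is a modular quantal frame with ten elements which is not a Grothendieck quantale but whose sheaves form a topos.
}\end{quote}

\section{Introduction}

R. Walters [1982] described the sheaves on a site as symmetric, Cauchy complete categories enriched in a quantaloid built from that site. Such enriched categories make sense over any small involutive quantaloid $\Q$, and they have served in several variants as a definition of ``sheaf on $\Q$'' (see e.g.\ [Garraway, 2005; Resende, 2012]). A basic question about this definition is whether it produces a topos.

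Building on the allegories of P. Freyd and A. Scedrov [1990], H. Heymans and I. Stubbe [2012] associate with $\Q$ a category $\Sh(\Q)$ of sheaves and functions and a quantaloid $\Rel(\Q)$ of sheaves and relations. Their main theorem states that $\Rel(\Q)$ consists of the relations in a topos exactly when $\Q$ is modular, locally localic and weakly semi-simple, and they name such a $\Q$ a {\em Grothendieck quantaloid}. For $\Sh(\Q)$ to be a topos, this gives only a sufficient condition. P. Resende [2012], reporting on the one-object case in [Heymans, 2010], phrases the condition as necessary too; we shall see that for the category of sheaves alone it is not. Necessity has been established in special situations: X. Hu and L. Shen [2025] show that the sets valued in a commutative, unital, divisible quantale form a topos only if that quantale is a frame. O. Caramello and E. Pivet [2025] compare complete categories enriched in a bicategory with presheaves on its left adjoints, and give conditions under which the comparison is a left exact reflection.

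In this paper we answer the question with no hypothesis on $\Q$. After the preliminaries of Section \ref{A}, we show in Section \ref{B} that $\Sh(\Q)$ is an elementary topos, or equivalently a Grothendieck topos, if and only if $\Q$ is what we call a {\em Giraud quantaloid} (Theorem \ref{main}). One of the four axioms is Resende's [2012] stable Gelfand property. The other three are patterned on Giraud's exactness conditions, but concern only the small category of symmetric left adjoints between symmetric idempotents of $\Q$. For finite $\Q$ they amount to a finite verification. As in Walters' theorem, that small category is a site for the topos.

In Section \ref{C} we compare the two classes of quantaloids. If $\Sh(\Q)$ is a localic topos, then $\Q$ is a Grothendieck quantaloid. On the other hand, {\em every} non-localic Grothendieck topos is the category of sheaves on an involutive quantale that is not a Grothendieck quantale (Theorem \ref{rigid}). We close with examples showing that our axioms are independent, and that none of the three axioms of Heymans and Stubbe is necessary, even in the presence of the other two.

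\section{Maps and sheaves}\label{A}

We follow the terminology of [Heymans and Stubbe, 2012]. For topos theory we refer to [Johnstone, 2002].

\subsection*{Maps, embeddings and covers}

An {\em involutive quantaloid} is a category enriched in complete lattices and supremum-preserving functions, equipped with a contravariant involution $q\mapsto q\o$ that fixes objects and preserves suprema. With one object it is an {\em involutive quantale}. We compose from right to left.

In this paper a {\em map} is a symmetric left adjoint: an arrow $f$ with $ff\o\leq1$ and $1\leq f\o f$. (See [Stubbe, 2026] for the relation with arbitrary left adjoints.) Maps satisfy $ff\o f=f$ and form a category, denoted $\SymMap(-)$. A map $m$ is an {\em embedding} if $m\o m=1$. A family of maps $f_i\colon X_i\to X$ is a {\em cover} if $\bigvee_if_if_i\o=1_X$. Embeddings are monic and covers are jointly epic. A {\em symmetric monad} is an arrow $e$ with $1\leq e=e\o=ee$; an example is $f\o f$ for a map $f$.

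Borrowing J. Riguet's [1948] word, we call an arrow $q$ {\em difunctional} if $qq\o q\leq q$. The quantaloid is {\em stably Gelfand} if every difunctional arrow satisfies $qq\o q=q$.

\begin{lemma}\label{maps}
In any involutive quantaloid:
\begin{enumerate}
\item Parallel maps with $f\leq g$ are equal.
\item For maps $f\colon U\to X$, $g\colon U\to Y$, $x\colon X\to A$ and $y\colon Y\to A$, we have $xf=yg$ if and only if $gf\o\leq y\o x$.
\item If $(x_i\colon X_i\to A)_i$ is a cover and $x'_i\colon X_i\to B$ are maps with $x_j\o x_i\leq{x'_j}\o x'_i$ for all $i,j$, then there is a unique map $h$ with $hx_i=x'_i$ for all $i$.
\item If $m$ is an embedding and $f$ is a map with $ff\o\leq mm\o$, then $m\o f$ is a map and $f=mm\o f$.
\item If $f$ is a map and $f\o f=p\o p$ with $pp\o=1$, then $f=mp$ for an embedding $m$ with $mm\o=ff\o$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $g\leq gf\o f\leq gg\o f\leq f$. (2) By adjunction, $gf\o\leq y\o x$ is equivalent to $yg\leq xf$; apply (1).

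(3) Necessarily $h=\bigvee_ix'_ix_i\o$. For this arrow, $hh\o\leq\bigvee_{i,j}x'_j{x'_j}\o x'_i{x'_i}\o\leq1$ and $h\o h\geq\bigvee_ix_ix_i\o=1$. Also $hx_i\geq x'_i$, so (1) gives equality.

(4) We have $f=ff\o f\leq mm\o f\leq f$. Hence $f\o mm\o f\geq1$, while $m\o ff\o m\leq1$. (5) Take $m=fp\o$.
\end{proof}

\subsection*{Sheaves and relations}

Let $\Q$ be a small involutive quantaloid and $\E$ a set of symmetric idempotents in $\Q$. The involutive quantaloid $\Q_\E$ has $\E$ as its set of objects, and its arrows $e\to e'$ are the $q$ with $e'qe=q$. When $\E$ contains all symmetric idempotents we write $\Q\ssi$. This contains $\Q$ as a full subquantaloid, and each of its own symmetric idempotents $e\colon X\to X$ splits as $e=ii\o$ with $i\o i=1$. If $e\leq1$, then $i$ is an embedding. If $e\geq1$, then $p=i\o$ is a covering map, which we write $p\colon X\to X/e$.

Let $\R$ be a small involutive quantaloid and $\Matr(\R)$ its quantaloid of matrices. A {\em symmetric $\R$-category} $\bbA$ is a symmetric monad in $\Matr(\R)$. It thus consists of a set of objects $x$, with types $tx$ in $\R$, and arrows $\bbA(y,x)\colon tx\to ty$ such that
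$$1\leq\bbA(x,x),\qquad\bbA(z,y)\bbA(y,x)\leq\bbA(z,x),\qquad\bbA(x,y)=\bbA(y,x)\o.$$
A {\em distributor} from $\bbA$ to $\bbB$ is a matrix $f$ with $\bbB f\bbA=f$. These data form an involutive quantaloid $\SymDist(\R)$, which contains $\R$ as a full subquantaloid. It has direct sums, whose injections $s_i$ form a cover with $s_j\o s_i=\delta_{ij}$. Each symmetric monad $e$ on an object $A$ is of the form $p\o p$ for a covering map $p\colon A\to A/e$. Each object $x$ of a symmetric category $\bbA$ determines a map $\hat x=\bbA(-,x)\colon tx\to\bbA$; these maps cover $\bbA$, and $\hat y\o\hat x=\bbA(y,x)$.

Put $\S(\R)=\SymMap(\SymDist(\R))$. By [Heymans and Stubbe, 2012, Propositions 2.3 and 2.4] we may take as definitions
$$\Sh(\Q,\E)=\S(\Q_\E),\qquad\Sh(\Q)=\S(\Q\ssi),\qquad\Rel(\Q)=\SymDist(\Q\ssi).$$
From now on $\C$ denotes the small full subcategory $\SymMap(\Q\ssi)$ of $\Sh(\Q)$, and $J$ denotes the collection of its covering sieves. Every object of $\Sh(\Q)$ is covered by objects of $\C$. By Lemma \ref{maps}(5), every map with domain in $\C$ is a covering map of $\C$ followed by an embedding.

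\subsection*{Grothendieck quantaloids}

An involutive quantaloid is {\em modular} if $gf\wedge h\leq g(f\wedge g\o h)$ always holds, and {\em locally localic} if its hom-lattices are locales. An arrow $f$ is {\em simple} if $ff\o\leq1$. The quantaloid is {\em weakly semi-simple} if every arrow is a supremum of arrows $fg\o$ with $f$ and $g$ simple.

\begin{theorem}[Heymans and Stubbe, 2012, Theorem 4.7]\label{HS}
The involutive quantaloid $\Rel(\Q)$ is equivalent to that of the relations in a topos if and only if $\Q$ is modular, locally localic and weakly semi-simple. Such a $\Q$ is called a {\em Grothendieck quantaloid}, and it satisfies $\Sh(\Q)\simeq\Sh(\C,J)$.
\end{theorem}

The following consequence is well known (see also [Henry, 2013]).

\begin{corollary}\label{bound}
Let $\G$ be a set of generators of a Grothendieck topos $\T$, or a set of objects whose subobjects generate $\T$. Let $\Q$ be the quantaloid of relations between the objects of $\G$. Then $\Sh(\Q)\simeq\T$.
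\end{corollary}
\begin{proof}
Clearly $\Q$ is modular and locally localic. It is weakly semi-simple because every relation is covered by subobjects of objects of $\G$. Its symmetric idempotents are the partial equivalence relations, so $\C$ is the category of subquotients of objects of $\G$, with the jointly epic families as covers. Apply Theorem \ref{HS} and the comparison lemma.
\end{proof}

\section{Giraud quantaloids}\label{B}

\subsection*{The axioms}

A property of maps $p\colon V\to U$ in $\C$ holds {\em locally} if all members of some covering sieve on $U$ have it. A {\em congruence} on an object $X$ of $\C$ is a family $\sim$ of equivalence relations on the sets $\C(U,X)$ that is stable under precomposition. We write $\gen{\sim}$ for the least symmetric monad on $X$ in $\Q\ssi$ above all $gf\o$ with $f\sim g$. Any map $x$ out of $X$ has a {\em kernel} congruence $\ker x$, which relates $f$ and $g$ when $xf=xg$. By Lemma \ref{maps}(2), $\gen{\ker x}\leq x\o x$.

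\begin{definition}\label{giraud}
A small involutive quantaloid $\Q$ is a {\em Giraud quantaloid} if:
\begin{enumerate}
\item[\rm(G1)] $\Q$ is stably Gelfand;
\item[\rm(G2)] if $S$ is a covering sieve on $X$ and $f\colon U\to X$ is in $\C$, then $fp\in S$ locally;
\item[\rm(G3)] every monomorphism of $\C$ is an embedding;
\item[\rm(G4)] if $\sim$ is a congruence on $X$ and $h,k\colon U\to X$ in $\C$ satisfy $kh\o\leq\gen{\sim}$, then $hp\sim kp$ locally.
\end{enumerate}
\end{definition}

Maximal sieves cover, and covers compose. Thus (G2) says precisely that $J$ is a Grothendieck topology.

\subsection*{Necessity}

We prove the first two lemmas over an arbitrary small involutive quantaloid $\R$.

\begin{lemma}\label{nec1}
If $\S(\R)$ is an elementary topos, then it is a Grothendieck topos generated by the objects of $\R$. Its monomorphisms are the embeddings, and its jointly epic families are the covers.
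\end{lemma}
\begin{proof}
The category $\S(\R)$ is locally small. Direct sums are coproducts by Lemma \ref{maps}(3), and the objects of $\R$ generate because they cover every object. An elementary topos with these properties is a Grothendieck topos [Johnstone, 2002, C2.2.8].

Factor a map as $f=mp$ by Lemma \ref{maps}(5). If $f$ is monic, then $p$ is monic and epic, hence invertible, so $f\o f=p\o p=1$. If $f$ is epic, then likewise $m$ is invertible, so $ff\o=mm\o=1$. For a family $(f_i)_i$, apply this to the induced map $f$ on the coproduct, which has $ff\o=\bigvee_if_if_i\o$.
\end{proof}

\begin{lemma}\label{nec2}
Suppose that $\S(\R)$ is a topos, and let $q\colon A\to B$ be difunctional in $\SymDist(\R)$. Let $q'\leq q$ satisfy $q'q\o q\leq q'$ and $qq\o q'\leq q'$. Suppose that $gf\o\leq q$ implies $gf\o\leq q'$ for all maps $f,g$ with a common domain in $\R$. Then $q'=q$. In particular, $\SymDist(\R)$ is stably Gelfand.
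\end{lemma}
\begin{proof}
The matrices
$$\begin{pmatrix}1\vee q\o q&q\o\\ q&1\vee qq\o\end{pmatrix}\quad\mbox{and}\quad\begin{pmatrix}1\vee q\o q&{q'}\o\\ q'&1\vee qq\o\end{pmatrix}$$
are symmetric monads on $A\oplus B$. Splitting them gives covers $(x,y)$ of an object $Z$ and $(x',y')$ of an object $Z'$, such that
$$x\o x={x'}\o x',\qquad y\o y={y'}\o y',\qquad y\o x=q,\qquad{y'}\o x'=q'.$$
Let $f,g$ be maps with a common domain in $\R$. By Lemma \ref{maps}(2), each of the equations $xf=xg$, $yf=yg$ and $xf=yg$ implies its primed version. The objects of $\R$ generate, and jointly epic families in a Grothendieck topos are effective. Hence there is a map $h\colon Z\to Z'$ with $hx=x'$ and $hy=y'$. Therefore $q=y\o x\leq y\o h\o hx=q'$.

For the last claim take $q'=qq\o q$. This is allowed because $gf\o\leq(gf\o)(fg\o)(gf\o)$ for any span of maps.
\end{proof}

\begin{proposition}\label{nec}
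If $\Sh(\Q)$ is a topos, then $\Q$ is a Giraud quantaloid.
\end{proposition}
\begin{proof}
Lemma \ref{nec2} gives (G1). Since $\C$ is full and generating, its monomorphisms are monic in $\Sh(\Q)$, so Lemma \ref{nec1} gives (G3).

Let $(g_i)_i$ cover an object $A$, and let $f\colon U\to A$ have its domain in $\C$. The pullbacks of the $g_i$ along $f$ are jointly epic, hence cover $U$. Covering their domains by objects of $\C$, we see that $fp$ locally factors through some $g_i$. In particular (G2) holds.

For (G4), let $K\subseteq X\times X$ be the union of the images of all $(f,g)$ with $f\sim g$. We claim that a pair $(h,k)\colon U\to X\times X$, with $U$ in $\C$, factors through $K$ if and only if $hp\sim kp$ locally. ``Only if'' follows from the previous paragraph, and ``if'' holds because jointly epic families are orthogonal to monomorphisms. As $J$ is a topology and $\C$ generates, the claim shows that $K$ is an equivalence relation. It is therefore the kernel pair of some map $c$. For $f\sim g$ we have $cf=cg$, so $\gen{\sim}\leq c\o c$. Thus $kh\o\leq\gen{\sim}$ implies $ch=ck$. Then $(h,k)$ factors through $K$, and $hp\sim kp$ locally.
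\end{proof}

\subsection*{Sufficiency}

In this subsection $\Q$ is a Giraud quantaloid. In a Grothendieck quantaloid, $y\o x$ is the supremum of the spans that complete the cospan $(x,y)$ to a commutative square. This fails in general (see Example \ref{ten}), and Lemmas \ref{kernel} and \ref{cospan} provide a substitute.

\begin{lemma}\label{local}
Let $f$ and $(f_i)_i$ be maps of $\C$ with a common codomain. If $ff\o\leq\bigvee_if_if_i\o$, then $fw$ locally factors through some $f_i$.
\end{lemma}
\begin{proof}
The arrow $\bigvee_if_if_i\o$ is a symmetric idempotent below $1$, so it equals $mm\o$ for an embedding $m$ of $\C$. By Lemma \ref{maps}(4), $f$ and the $f_i$ factor through $m$. The maps $m\o f_i$ cover the domain of $m$, so (G2) applies.
\end{proof}

\begin{lemma}\label{kernel}
For any map $x\colon X\to A$ with $X$ in $\C$, we have $x\o x=\gen{\ker x}$.
\end{lemma}
\begin{proof}
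Put $e=x\o x$ and $e'=\gen{\ker x}\leq e$, with quotients $p\colon X\to X/e$ and $p'\colon X\to X/e'$. By Lemma \ref{maps}(2), $p$, $p'$ and $x$ have the same kernel. By Lemma \ref{maps}(3), there is a map $m$ with $mp'=p$.

Suppose that $mu=mv$ in $\C$. By (G2) we have, locally in $w$, $uw=p'f$ and $vw=p'g$ for some $f,g$. Then $pf=pg$, so $p'f=p'g$, that is, $uw=vw$. Hence $u=v$, and $m$ is monic. By (G3), $e={p'}\o m\o mp'={p'}\o p'=e'$.
\end{proof}

\begin{lemma}\label{cospan}
For any maps $x\colon X\to A$ and $y\colon Y\to A$ with $X,Y$ in $\C$,
$$y\o x=\bigvee\{\,y\o y\,gf\o\,x\o x\mid f,g\mbox{ in $\C$ and }xf=yg\,\}.$$
\end{lemma}
\begin{proof}
Each term lies below $y\o x$ by Lemma \ref{maps}(2). For the converse, write $x=mp$ and $y=nr$, with $p,r$ covering maps of $\C$ and $m,n$ embeddings. The arrow $q=n\o m$ of $\Q\ssi$ satisfies $q\o q\leq1$ and $qq\o\leq1$, so $q=qq\o q$ by (G1). Thus $q\o q$ is a symmetric idempotent, equal to $ii\o$ for an embedding $i$ of $\C$. Then $j=qi$ is a map with $ji\o=q$, and $mi=nj$ by Lemma \ref{maps}(2).

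By (G2) there is a covering sieve of maps $w$ for which $iw=pf$ and $jw=rg$ for some $f,g$. These satisfy $xf=miw=njw=yg$. Finally,
$$y\o x=r\o ji\o p=\bigvee_wr\o jww\o i\o p=\bigvee_wr\o r\,gf\o\,p\o p,$$
where $r\o r=y\o y$ and $p\o p=x\o x$.
\end{proof}

Let $N$ be the {\em nerve} functor, which sends an object $A$ of $\Sh(\Q)$ to the presheaf $\Sh(\Q)(-,A)$ on $\C$.

\begin{proposition}\label{ff}
The functor $N$ is fully faithful and takes its values in $\Sh(\C,J)$.
\end{proposition}
\begin{proof}
Let $P\subseteq NA$ be a subpresheaf whose elements cover $A$, and let $x\mapsto x'$ be a natural transformation $P\to NB$. By naturality $\ker x\subseteq\ker x'$, so $x\o x\leq{x'}\o x'$ by Lemma \ref{kernel}. Also $xf=yg$ implies $x'f=y'g$, and hence $gf\o\leq{y'}\o x'$. Lemma \ref{cospan} now gives
$$y\o x\leq{y'}\o y'\,{y'}\o x'\,{x'}\o x'={y'}\o x'.$$
By Lemma \ref{maps}(3) there is a unique map $h\colon A\to B$ with $hx=x'$ for all $x$ in $P$. Taking for $P$ a covering sieve shows that $NB$ is a sheaf. Taking $P=NA$ shows that $N$ is fully faithful.
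\end{proof}

\begin{proposition}\label{eso}
Every sheaf $F$ on $(\C,J)$ is isomorphic to a nerve.
\end{proposition}
\begin{proof}
Write $xf$ for the restriction of $x\in F(X)$ along $f$. Call $x$ {\em injective} if $xf=xg$ implies $f=g$.

{\em Step 1: every $z\in F(Z)$ is a restriction of an injective element.} Let $f\sim g$ mean $zf=zg$, and let $p\colon Z\to Z/\gen{\sim}$ be the quotient. If $zf=zg$, then $pf=pg$. The converse follows from (G4) and the separatedness of $F$. So $pf\mapsto zf$ is a matching family on the covering sieve generated by $p$, and it glues to an element $x$ with $xp=z$. Suppose that $xu=xv$. Locally $uw=pf$ and $vw=pg$ for some $f,g$. Then $zf=zg$, so $uw=vw$. Thus $u=v$.

{\em Step 2: a symmetric category.} Let $\bbA$ have as objects the injective elements, an element of $F(X)$ being of type $X$, and put
$$\bbA(y,x)=\bigvee\{gf\o\mid xf=yg\}.$$
Clearly $\bbA(x,y)=\bbA(y,x)\o$ and $\bbA(x,x)=1$. Suppose that $xf=yg$ and $yg'=zh$, with $x,y,z$ injective. Then $\ker f=\ker g$ and $\ker g'=\ker h$, so $f\o f=g\o g$ and ${g'}\o g'=h\o h$ by Lemma \ref{kernel}. Applying Lemma \ref{cospan} to $g$ and $g'$, we find
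\begin{equation}\label{comp}
h{g'}\o gf\o=\bigvee\{hh\o h\,vu\o f\o ff\o\mid gu=g'v\}=\bigvee\{(hv)(fu)\o\mid gu=g'v\}.
\end{equation}
In each term $xfu=ygu=yg'v=zhv$. Hence $\bbA(z,y)\bbA(y,x)\leq\bbA(z,x)$, and $\bbA$ is a symmetric $\Q\ssi$-category. All the maps $\hat x$ are embeddings.

{\em Step 3: $\hat xf=\hat yg$ if and only if $xf=yg$.} By Lemma \ref{maps}(2) the first equation means $gf\o\leq\bbA(y,x)$, so ``if'' is clear. Conversely, suppose that $\hat xf=\hat yg$, and let $(f_i,g_i)_i$ list all pairs with $xf_i=yg_i$. Apply \eqref{comp} with $z=x$. It shows that $f_jg_j\o g_if_i\o$ is a supremum of terms $(f_jv)(f_iu)\o$, in which $f_jv=f_iu$ by injectivity of $x$. So $f_jg_j\o g_if_i\o\leq f_if_i\o$, and therefore
$$ff\o\leq fg\o gf\o\leq\bbA(x,y)\bbA(y,x)\leq\bigvee_if_if_i\o.$$
By Lemma \ref{local}, locally $fw=f_it$ for some $i$ and $t$. Then $\hat ygw=\hat xf_it=\hat yg_it$, so $gw=g_it$. It follows that $xfw=ygw$ locally, and thus $xf=yg$.

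{\em Step 4: the isomorphism.} By Steps 1 and 3, $xf\mapsto\hat xf$ is a well-defined monomorphism of sheaves $\theta\colon F\to N\bbA$. It remains to show that each $a\colon U\to\bbA$, with $U$ in $\C$, lies locally in its image. Since $a$ is a map of $\C$ followed by an embedding, (G2) allows us to assume that $a$ is an embedding. Lemma \ref{cospan} then gives $\hat x\o a=\bigvee\{gf\o\mid af=\hat xg\}$, so that
$$1_U=\bigvee_xa\o\hat x\hat x\o a=\bigvee\{a\o\hat xgf\o\mid af=\hat xg\}=\bigvee\{ff\o\mid af\mbox{ is in the image of }\theta\}.\qedhere$$
\end{proof}

\subsection*{The characterisation}

Lemma \ref{nec1} and Propositions \ref{nec}, \ref{ff} and \ref{eso} together prove:

\begin{theorem}\label{main}
For any small involutive quantaloid $\Q$, the following are equivalent:
\begin{enumerate}
\item $\Sh(\Q)$ is an elementary topos,
\item $\Sh(\Q)$ is a Grothendieck topos,
\item $\Q$ is a Giraud quantaloid,
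\item $J$ is a Grothendieck topology and the nerve is an equivalence $\Sh(\Q)\simeq\Sh(\C,J)$.
\end{enumerate}
\end{theorem}

This also settles the question when only some idempotents are split.

\begin{corollary}\label{anybase}
Let $\E$ be any set of symmetric idempotents in $\Q$, and put $\R=\Q_\E$. Then $\Sh(\Q,\E)$ is a topos if and only if $\R$ is a Giraud quantaloid and each object of $\R\ssi$ is covered by maps with domain in $\R$. In that case $\Sh(\Q,\E)\simeq\Sh(\R)$.
\end{corollary}
\begin{proof}
Suppose that the covering condition holds. Then every object $A$ of $\S(\R\ssi)$ has a cover $(a_i)_i$ with domains in $\R$. By Lemma \ref{maps}(3), used in both directions, $A$ is isomorphic to the symmetric $\R$-category with hom-arrows $a_j\o a_i$. So $\S(\R)\simeq\Sh(\R)$. In view of Theorem \ref{main}, it remains to derive the covering condition when $\S(\R)$ is a topos.

Let $e$ be a symmetric idempotent of $\R$. Let $e'\leq e$ be the supremum of the $kk\o$, where $k\colon U\to e$ ranges over the maps of $\R\ssi$ with $U$ in $\R$. Then $ee'=e'=e'e$. Suppose that $gf\o\leq e$ for maps $f,g$ of $\R$. Then $g\leq ef$ and $f\leq eg\leq ef$. It follows that $k=ef$ is a map into $e$ with $gf\o\leq kk\o\leq e'$. Lemma \ref{nec2} gives $e'=e$.
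\end{proof}

Note that an arrow $q\leq1$ in a stably Gelfand quantaloid is a symmetric idempotent: $q=qq\o q$ gives $q\leq q\o$ and $q\leq qq\leq q$. So if $\S(\R)$ is a topos and $1_X$ is the top of $\R(X,X)$, then $\R(X,X)$ is a locale, with meet as composition and trivial involution. Compare [Hu and Shen, 2025].

\section{Giraud vs.\ Grothendieck quantaloids}\label{C}

By Theorems \ref{HS} and \ref{main}, every Grothendieck quantaloid is a Giraud quantaloid. We first check this directly, which shows how the sufficient condition of Heymans and Stubbe is a special case of Theorem \ref{main}.

\begin{proposition}\label{contains}
A small, modular, locally localic and weakly semi-simple quantaloid is a Giraud quantaloid.
\end{proposition}
\begin{proof}
By [Heymans and Stubbe, 2012, Lemmas 3.2, 3.6, 3.7 and 4.6], $\Q\ssi$ is modular and locally localic, and each of its arrows is a supremum of composites $gf\o$ of maps. Hence
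\begin{equation}\label{bc}
y\o x=\bigvee\{gf\o\mid xf=yg\}
\end{equation}
for every cospan in $\C$. This gives (G3), and also $\gen{\sim}=\bigvee\{gf\o\mid f\sim g\}$ for every congruence. Modularity gives $q\leq qq\o q$, hence (G1). For parallel maps $s,t$ it also gives
$$1\wedge ts\o\leq t(1\wedge t\o s)s\o=\bigvee\{pp\o\mid p=sw=tw\mbox{ for some }w\}.$$

In both (G2) and (G4) we are given an inequality $1_U\leq\bigvee k\o gf\o h$. In the first case $h=k$ and the supremum is over $f=g\in S$; in the second it is over $f\sim g$. Three uses of \eqref{bc} write $k\o gf\o h$ as a supremum of arrows $ts\o$ with $hs=fu$ and $kt=gu$ for some $u$. Meet with $1_U$, distribute, and use the last display. This covers $U$ by maps $p$ with $hp=fuw$ and $kp=guw$, as required.
\end{proof}

\subsection*{Change of base}

The reason that the converse can fail is that $\Sh(\Q)$ is built from difunctional arrows only.

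\begin{lemma}\label{base}
Let $\varphi\colon\Q\to\Q'$ be a homomorphism of small involutive quantaloids that is the identity on objects. Suppose that
\begin{enumerate}
\item[\rm(a)] every difunctional arrow of $\Q'$ is the image of a difunctional arrow of $\Q$, and
\item[\rm(b)] $\varphi r\leq\varphi q$ implies $r\leq q$ whenever $q$ is difunctional.
\end{enumerate}
Then $\Sh(\Q)\simeq\Sh(\Q')$.
\end{lemma}
\begin{proof}
The homomorphism $\varphi$ is a bijection on difunctional arrows, and it preserves and reflects every inequality whose right hand side is difunctional. The entries of a difunctional matrix are difunctional. So symmetric idempotents, hom-arrows of symmetric categories, and entries of maps between such categories are all difunctional, over either base.

The conditions defining these data are symmetry conditions and inequalities. The right hand side of each inequality is one of the data, with three exceptions: $e\leq ee$ for an idempotent, $q\leq e'qe$ for an arrow $q\colon e\to e'$, and $\bbA\leq f\o f$ for a map $f\colon\bbA\to\bbB$. But $ee$, $e'qe$ and $f\o f$ are difunctional as soon as $ee\leq e$, $e'qe\leq q$ and $ff\o\leq\bbB$ hold, respectively. So applying $\varphi$ entrywise is bijective on the objects and the maps of $\Sh(\Q)$, and it preserves composition.
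\end{proof}

\begin{corollary}\label{extension}
Let $\varphi\colon Q\to Q'$ be an injective, non-surjective homomorphism of involutive quantales whose image contains all difunctional elements. Then $\Sh(Q')\simeq\Sh(Q)$, and $Q'$ is not weakly semi-simple.
\end{corollary}
\begin{proof}
Since $\varphi$ reflects the order, (a) and (b) hold. Simple elements are difunctional, so every supremum of elements $fg\o$ with $f,g$ simple lies in the image of $\varphi$.
\end{proof}

\subsection*{Localic toposes}

A Grothendieck topos is {\em localic} if its subterminal objects generate it.

\begin{proposition}\label{localic}
If $\Sh(\Q)$ is a localic topos, then $\Q$ is a Grothendieck quantaloid.
\end{proposition}
\begin{proof}
Let $T$ be terminal in $\Sh(\Q)$ and put $L=\Rel(\Q)(T,T)$. The top element of $L$ is a symmetric monad. Its quotient map has a terminal domain, so it is monic, and hence an embedding by Lemma \ref{nec1}. Thus $\top=1_T$. By Lemma \ref{nec2} and the note after Corollary \ref{anybase}, $L$ is a locale, with meet as composition and trivial involution.

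For each object $X$ of $\Q$, choose a cover $(u_i\colon U_i\to X)_i$ by subterminal objects. The maps $n_i\colon U_i\to T$ are embeddings, so the arrows $v_i=u_in_i\o\colon T\to X$ satisfy $\bigvee_iv_iv_i\o=1_X$. Therefore
$$X\mapsto(v_j\o v_i)_{j,i},\qquad q\mapsto(v_j\o qv_i)_{j,i}$$
is a fully faithful homomorphism of involutive quantaloids $\Q\to\Matr(L)\ssi$. Its inverse on arrows is $M\mapsto\bigvee_{i,j}v_jM_{ji}v_i\o$. The codomain is modular and locally localic [Heymans and Stubbe, 2012, Lemmas 3.2, 3.6 and 3.7], hence so is $\Q$.

Finally, each $q$ is the supremum of the arrows $f=v_jv_j\o qv_iv_i\o$. These are simple, because $ff\o\leq v_j\top v_j\o=v_jv_j\o\leq1$. So $\Q$ is weakly semi-simple, and Theorem \ref{HS} applies.
\end{proof}

\subsection*{Non-localic toposes}

Fix a non-localic Grothendieck topos $\T$. Let $X$ be the coproduct of a set of generators, and let $Q$ be the quantale of relations on $X$. Then $\Sh(Q)\simeq\T$ by Corollary \ref{bound}. We identify the subobjects of $X$ with the elements $d\leq1$ of $Q$. Because $\T$ is not localic, $X$ is not the union of its subterminal subobjects.

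The lattice $Q$ is a locale, so Zorn's lemma provides a relation $w$ that is maximal subject to $w\wedge w\o=1$. Put
$$d_0=\bigvee\{d\leq1\mid dwd\leq1\}.$$
We shall enlarge $Q$ as in Corollary \ref{extension}, in different ways according to whether $d_0=1$. The first construction imitates the trivial extension of a ring by a bimodule.

\begin{lemma}\label{case1}
If $d_0\neq1$, then there is a homomorphism $\varphi\colon Q\to Q'$ as in Corollary \ref{extension}.
\end{lemma}
\begin{proof}
Let $M$ be the lattice of subobjects of $X\times X\times X$, viewed as predicates $m(y,z,x)$ in the internal logic. Regard $m$ as a relation from $x$ to $y$ depending on the parameter $z$. Composition on either side makes $M$ a $Q$-bimodule, with involution $m\o(y,z,x)=m(x,z,y)$. For $s,t\in Q$, let $[s,t]\in M$ be the predicate ``$t$ relates $x$ to $z$, and $s$ relates $z$ to $y$''. Then $b[s,t]b'=[bs,tb']$ and $[s,t]\o=[t\o,s\o]$. For $b\in Q$ define
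$$\alpha(b)=\bigvee\{[s,t]\mid swt\leq b\mbox{ or }sw\o t\leq b\},\qquad\kappa(b)=\bigvee\{[s,t]\mid s(w\vee w\o)t\leq b\}.$$
Both operators are monotone and commute with the involutions, and $\kappa\leq\alpha$. Both satisfy
$$b\,\gamma(b')\leq\gamma(bb')\quad\mbox{and}\quad\gamma(b)\,b'\leq\gamma(bb')\qquad(\gamma=\alpha,\kappa).$$

{\em If $q$ is difunctional, then $\kappa(q)=\alpha(q)$.} Suppose that $swt\leq q$; the case of $w\o$ is the same. Put $d=1\wedge s\o s\wedge tt\o$, so that $[s,t]=[sd,dt]$. We have $sdwdt\leq q$. Because $1\leq w$, we also have
$$sdw\o dt\leq sw\,tt\o\,w\o\,s\o s\,wt\leq qq\o q\leq q.$$
Hence $[s,t]\leq\kappa(q)$.

{\em We have $\kappa(w)\neq\alpha(w)$.} Clearly $[1,1]\leq\alpha(w)$. Suppose that $[1,1]\leq\kappa(w)$. Pulling back along the diagonal $X\to X\times X\times X$ shows that $1$ is the supremum of the elements $d=1\wedge s\wedge t$ with $s(w\vee w\o)t\leq w$. Each of these satisfies $dw\o d\leq w$, hence $dwd\leq w\wedge w\o=1$. This contradicts $d_0\neq1$.

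Now make $Q\times M$ an involutive quantale with componentwise suprema and involution, unit $(1,0)$, and product
$$(b,m)(b',m')=(bb',\,bm'\vee mb').$$
The pairs with $m\leq\alpha(b)$ form an involutive subquantale. On it, $j(b,m)=(b,m\vee\kappa(b))$ is a closure operator that commutes with the involution and satisfies $j(\xi)j(\eta)\leq j(\xi\eta)$. In other words $j$ is a nucleus [Rosenthal, 1990], so its fixed points
$$Q'=\{(b,m)\mid\kappa(b)\leq m\leq\alpha(b)\}$$
form a quotient involutive quantale. Put $\varphi(b)=j(b,0)=(b,\kappa(b))$. This is an injective homomorphism, and it misses $(w,\alpha(w))$. If $(q,m)\in Q'$ is difunctional, then so is $q$, and therefore $m=\kappa(q)$.
\end{proof}

\begin{lemma}\label{case2}
If $d_0=1$, then there is a homomorphism $\varphi\colon Q\to Q'$ as in Corollary \ref{extension}.
\end{lemma}
\begin{proof}
Some $d\leq1$ with $dwd\leq1$ is a subobject $D\subseteq X$ that is not subterminal. Let $\Delta\subsetneq D\times D$ be its diagonal. Suppose that $\rho\subseteq D\times D$ satisfies $\rho\wedge\rho\o\leq\Delta$. Since $w\wedge\rho\o\leq dwd\leq1$, distributivity gives $(w\vee\rho)\wedge(w\vee\rho)\o=1$. By maximality $\rho\leq w$, and so $\rho\leq\Delta$.

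Let $H$ be the locale of subobjects of $D\times D$ that contain $\Delta$, and let $\neg$ be its pseudocomplement. For $\rho\in H$, the previous paragraph applies to $\rho\o\wedge\neg\rho$, which therefore equals $\Delta$. Thus $\rho\o\leq\neg\neg\rho$, and by symmetry
\begin{equation}\label{negneg}
\neg\neg\rho=\neg\neg(\rho\o)\quad\mbox{for all }\rho\in H.
\end{equation}

Take the closed subtopos of $\T/(D\times D)$ complementary to $\Delta$; its locale of subterminal objects is $H$. Let $\B$ be its double negation subtopos. This is a Boolean topos, and it is non-degenerate because $H$ is non-trivial. Let $F\colon\T\to\B$ be the inverse image functor. The two projections of $D\times D$ yield global elements $z,z'$ of $FD\subseteq FX$. For $\rho\subseteq D\times D$, the truth value of $(z,z')\in F\rho$ is $\neg\neg(\rho\vee\Delta)$. Take first $\rho=\Delta$, and then $\rho=(c\wedge D)\times D$ together with \eqref{negneg}. We find that $\B$ satisfies
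\begin{equation}\label{twins}
z\neq z',\qquad z\in Fc\iff z'\in Fc\quad\mbox{for each subobject $c$ of $X$}.
\end{equation}

Let $Q_\B$ be the quantale of relations on $FX$, so that $F\colon Q\to Q_\B$ is a homomorphism of involutive quantales. For $r\in Q_\B$, let $\overline r=\bigvee_{n\geq0}r(r\o r)^n$ be the least difunctional relation above $r$. It has the same domain and image as $r$. Define
$$Q'=\big\{(b,r)\in Q\times Q_\B\ \big|\ r\leq Fb,\mbox{ and }F(c'bc)\leq\overline{Fc'\,r\,Fc}\mbox{ for all }c,c'\leq1\mbox{ in }Q\big\}.$$
This set contains every $\varphi(b)=(b,Fb)$, and it is closed under suprema and involution.

To see that it is closed under composition, take $(b,r)$ and $(b',r')$ in $Q'$ and $c,c'\leq1$. Let $e\leq1$ be the intersection of the image of $bc$ with the domain of $c'b'$. Put $s=Fe\,r\,Fc$ and $s'=Fc'\,r'\,Fe$. Then $\overline s\geq F(ebc)$ and $\overline{s'}\geq F(c'b'e)$. Comparing images and domains gives $Fe\leq ss\o$ and $Fe\leq{s'}\o s'$. Consequently, for all $k,l\geq0$,
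$$s'({s'}\o s')^k(ss\o)^ls\leq s'(ss\o{s'}\o s')^{k+l}s\leq\overline{s's}.$$
Taking the supremum over $k$ and $l$, we obtain
$$F(c'b'bc)=F(c'b'e)F(ebc)\leq\overline{s'}\,\overline s\leq\overline{s's}\leq\overline{Fc'\,r'r\,Fc}.$$
So $Q'$ is an involutive quantale, and $\varphi$ is an injective homomorphism. If $(b,r)\in Q'$ is difunctional, then $Fb\leq\overline r=r$, so $(b,r)=\varphi(b)$.

Finally, let $r$ be the complement of $\{(z,z)\}$ in $FX\times FX$. We claim that $(\top,r)\in Q'$, and argue in the classical internal logic of $\B$. The only pair in $F(c'\top c)$ that can be missing from $s=Fc'\,r\,Fc$ is $(z,z)$, and this happens only if $z\in Fc\cap Fc'$. In that case \eqref{twins} shows that $s$ contains $(z,z')$, $(z',z')$ and $(z',z)$, so $ss\o s$ contains $(z,z)$. This proves the claim. As $\B$ is non-degenerate, $r\neq F\top$, and so $\varphi$ is not surjective.
\end{proof}

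\begin{theorem}\label{rigid}
For a Grothendieck topos $\T$, the following are equivalent:
\begin{enumerate}
\item $\T$ is localic,
\item every small involutive quantaloid $\Q$ with $\Sh(\Q)\simeq\T$ is a Grothendieck quantaloid,
\item every involutive quantale $Q$ with $\Sh(Q)\simeq\T$ is weakly semi-simple.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ is Proposition \ref{localic}, and $(2\Rightarrow3)$ follows from Theorem \ref{HS}. If $\T$ is not localic, then Lemma \ref{case1} or Lemma \ref{case2}, together with Corollary \ref{extension}, provides a quantale that violates (3).
\end{proof}

We do not claim that the quantales of Lemmas \ref{case1} and \ref{case2} are modular. The next example shows that modular ones exist for some toposes.

\subsection*{Examples}

The first three examples show that weak semi-simplicity, the locally localic property and modularity can each fail alone in a Giraud quantaloid. When checking (G2)--(G4) we ignore the zero idempotent, which is a strict initial object of $\C$ covered by the empty sieve.

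\begin{example}[A pointed set]\label{ten}
Let $Q$ consist of the relations on $P=\{0,1,2\}$ that are stable under every function $P\to P$ fixing $0$. It is closed under unions, intersections, composition and converse, so it is modular and locally localic. Put $\omega=\{(0,0)\}$, and let $\lambda$ be the graph of the constant function $0$. An element of $Q$ that contains $(1,2)$ or $(2,1)$ is $\top$. The other elements are $\emptyset$ and the eight unions of $\omega$ with some of $1_P$, $\lambda$, $\lambda\o$. So $Q$ has ten elements. The simple ones are $\emptyset$, $\omega$, $1_P$ and $\lambda$. No $fg\o$ with $f,g$ simple contains $(1,2)$, so $Q$ is not weakly semi-simple.

The non-zero symmetric idempotents are $1_P$, $\omega$ and $\top$. They represent $P$ and two isomorphic one-point objects, and $\C(P,P)=\{1_P,\lambda\}$. Axiom (G1) holds by modularity. Every covering sieve is maximal, which gives (G2). The non-injective maps coequalise $1_P$ and $\lambda$, which gives (G3). The only congruences on $P$ are equality and the total one; they generate $1_P$ and $\top$, which gives (G4). By Theorem \ref{main}, $\Sh(Q)$ is the topos of sets equipped with an idempotent endofunction.
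\end{example}

\begin{example}[Cyclic groups]\label{cyclic}
For $n\geq2$, let $Z_n$ be the quotient of the quantale of subsets of $\mathbb{Z}/n$ in which all subsets with at least two elements are identified. Its involution is induced by $g\mapsto-g$. Its elements are $0$, $\top$ and the singletons, which are invertible and simple. So $Z_n$ is weakly semi-simple. The modular law is clear when $g$ is $0$ or invertible, and for $g=\top$ it holds because $\top h=\top$ for all $h\neq0$. For $n\geq3$ the lattice $Z_n$ is not distributive.

The non-zero objects of $\C$ are $1$ and $\top$. We have $\C(1,1)=\mathbb{Z}/n$, and the only other non-identity map is a non-monic cover $1\to\top$. So (G1)--(G3) hold. Congruences on the object $1$ correspond to subgroups of $\mathbb{Z}/n$, and each non-trivial subgroup generates the monad $\top$. Thus (G4) holds if and only if $n$ is prime, and then $\Sh(Z_n)$ is the topos of $\mathbb{Z}/n$-sets. In particular, $Z_3$ is a modular, weakly semi-simple Giraud quantale that is not locally localic.
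\end{example}

\begin{example}[Partial bijections]\label{partial}
Let $\Q$ have the sets $[n]=\{1,\dots,n\}$, $n\geq0$, as objects. An arrow is a set of partial bijections that is closed under extension. Writing ${\uparrow}s$ for the set of extensions of $s$, composition and involution are determined by ${\uparrow}t\;{\uparrow}s={\uparrow}(ts)$ and $({\uparrow}s)\o={\uparrow}(s^{-1})$. Clearly $\Q$ is locally localic.

If $f$ is a surjective partial bijection, then ${\uparrow}f$ is simple. Every $s$ equals $fg^{-1}$ for two such $f,g$, obtained by gluing the source and the target of $s$ along $s$. So $\Q$ is weakly semi-simple. It is not modular: the two surjective partial bijections $f,g$ from $[2]$ to $[1]$ satisfy $1\leq{\uparrow}f\,({\uparrow}g)\o$, although ${\uparrow}f\wedge{\uparrow}g=0$.

Let $\T$ be the Schanuel topos of continuous actions of the permutation group of $\mathbb{N}$. Let $\Q_0$ be the quantaloid of relations between its generators, the sets of injective $n$-tuples. The orbit of a pair $(x,y)$ of tuples is classified by its {\em pattern}, the partial bijection $\{(i,j)\mid x_i=y_j\}$. Thus the arrows of $\Q_0$ are arbitrary sets of partial bijections. The composite of orbits $s$ and $t$ contains $ts$ and consists of extensions of $ts$. So closure under extension is a homomorphism $\varphi\colon\Q_0\to\Q$.

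Suppose that a difunctional $q$ in $\Q_0$ contains $s$, and that the pattern of $(x,y)$ extends $s$. Replace the entries not matched by $s$ with distinct new numbers, obtaining tuples $x'$ and $y'$. The pairs $(x,y')$, $(x',y')$ and $(x',y)$ have pattern $s$, so $(x,y)\in qq\o q\subseteq q$. Hence $q$ is closed under extension, which gives (b) of Lemma \ref{base}. A difunctional arrow of $\Q$ is also difunctional in $\Q_0$, which gives (a). With Corollary \ref{bound} we conclude that $\Sh(\Q)\simeq\T$.
\end{example}

\begin{example}[Independence of the axioms]\label{indep}
Each of (G1)--(G4) fails alone in a commutative involutive quantale with at most six elements. In the first three cases the involution is trivial.
\begin{itemize}
\item For (G1), take the chain $0<\varepsilon<1$ with $\varepsilon^2=0$. Here $\C$ has a single non-zero object, whose only endomorphism is the identity.
\item For (G2), take the linear subspaces of the ring $\mathbb{F}_3\times\mathbb{F}_3$. These are $0$, $\top$ and the lines $1$, $\sigma$, $e_1$, $e_2$ spanned by $(1,1)$, $(1,-1)$, $(1,0)$, $(0,1)$. All satisfy $q^3=q$. The non-identity maps between non-zero objects are the automorphism $\sigma$ of $1$, a non-monic cover $1\to\top$, and two embeddings $e_i\to\top$. So (G3) holds, and (G4) holds because $1\vee\sigma=\top$. But the sieve generated by $1\to\top$ pulls back to a non-covering sieve on $e_1$.
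\item For (G3), take the chain $0<1<\top$. Here $\C$ is itself a chain, and (G1), (G2) and (G4) are immediate. The monomorphism $1\to\top$ is not an embedding.
\item For (G4), take the quantale $Z_4$ of Example \ref{cyclic}.
\end{itemize}
\end{example}

\begin{thebibliography}{99}
\bibitem{CP} O. Caramello and E. Pivet [2025], Sheaves on a bicategory, arXiv:2507.20820.
\bibitem{FS} P. J. Freyd and A. Scedrov [1990], {\em Categories, Allegories}, North-Holland.
\bibitem{Ga} W. D. Garraway [2005], Sheaves for an involutive quantaloid, {\em Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 46, 243--274.
\bibitem{Hen} S. Henry [2013], Toposes, quantales and $C^*$ algebras in the atomic case, arXiv:1311.3451.
\bibitem{Hey} H. Heymans [2010], {\em Sheaves on quantales as generalized metric spaces}, PhD thesis, University of Antwerp.
\bibitem{HeSt} H. Heymans and I. Stubbe [2012], Grothendieck quantaloids for allegories of enriched categories, arXiv:1206.5975.
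\bibitem{HuSh} X. Hu and L. Shen [2025], $\mathsf{Q}$-{\bf Set} is not generally a topos, {\em Fuzzy Sets and Systems}.
\bibitem{Jo} P. T. Johnstone [2002], {\em Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press.
\bibitem{Re} P. Resende [2012], Groupoid sheaves as quantale sheaves, {\em J. Pure Appl. Algebra} 216, 41--70; arXiv:0807.4848.
\bibitem{Ri} J. Riguet [1948], Relations binaires, fermetures, correspondances de Galois, {\em Bull. Soc. Math. France} 76, 114--155.
\bibitem{Ro} K. I. Rosenthal [1990], {\em Quantales and their Applications}, Longman.
\bibitem{St} I. Stubbe [2026], On symmetric adjoint distributors, Cauchy-bilateral quantaloids, and a distributive law, arXiv:2612.01402.
\bibitem{Wa} R. F. C. Walters [1982], Sheaves on sites as Cauchy-complete categories, {\em J. Pure Appl. Algebra} 24, 95--102.
\end{thebibliography}

\end{document}
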